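\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\RR{\mathbb{R}}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\na{\nabla}
\def\vphi{\varphi}
\def\MM{\mathcal{M}}
\def\EE{\mathcal{E}}
\def\loc{\mathrm{loc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remarks}
\newtheorem{rkex}[theorem]{Remarks \& Examples}
\numberwithin{equation}{section}

\title{Nonlinear fractional diffusion limit\\ for collisional kinetic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the small mean free path limit of kinetic equations with heavy-tailed equilibria and a nonlinear collision operator. The main example is the Boltzmann operator with Pauli's exclusion principle, a case left open by Mellet, Mischler and Mouhot. For every initial datum $0\le f_0\le1$ of finite mass, we prove strong convergence to a local Fermi--Dirac equilibrium. The density solves a quasilinear nonlocal equation, in which the rate of jumps between two points depends on the solution along the whole segment joining them. We prove that this equation is well posed. The limit is also established for bosons and for a general class of nonlinear operators with one conservation law, for all fractional orders and in the critical case.
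\end{abstract}

\tableofcontents

\section{Introduction}

Consider particles that move freely and are scattered by a surrounding medium. On lengths of order $\eps^{-1}$ and times of order $\theta(\eps)^{-1}$, their distribution $f^\eps(t,x,v)$, $x\in\RR^N$, solves
\begin{equation}\label{kin}
\theta(\eps)\,\pa_tf^\eps+\eps\,v\cdot\na_xf^\eps=Q(f^\eps),\qquad f^\eps(0,\cdot)=f_0 .
\end{equation}
Suppose that $Q$ is a linear relaxation operator whose equilibrium $F$ satisfies
\begin{equation}\label{tail}
F>0 \mbox{ is even and bounded},\quad \int F\,dv=1,\quad F(v)\sim\frac{\kappa_0}{|v|^{N+\alpha}}\ \mbox{ as }|v|\to\infty,
\end{equation}
with $\kappa_0>0$ and $\alpha\in(0,2)$. Mellet, Mischler and Mouhot \cite{MMM} proved that, for $\theta=\eps^\alpha$, the limit $\eps\to0$ is governed by the fractional heat equation. Their proof uses the Laplace--Fourier transform. They asked for a method that would apply to nonlinear collision operators, and named Pauli's statistics as an example. The purpose of this paper is to solve that problem.

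We first describe the result for the simplest Pauli operator,
\begin{equation}\label{pauli}
Q(f)=\int_{\RR^N}\big[F\,f'(1-f)-F'f\,(1-f')\big]\,dv' ,
\end{equation}
where a prime denotes evaluation at $v'$. Its equilibria are indexed by a fugacity $u\ge0$, and we set
\[
\MM_u=\frac{uF}{1+uF},\qquad R(u)=\int\MM_u\,dv,\qquad \sigma(u)=\int\frac{F}{1+uF}\,dv .
\]
The density $R$ is an increasing bijection of $[0,\infty)$. The quantity $\sigma(u)$ is the rate at which a fast particle is scattered into a vacant state. We call it the \emph{opacity}. The limit equation is
\begin{equation}\label{lim}
\pa_t\rho(x)=\mathrm{P.V.}\!\int_{\RR^N}\big(u(y)-u(x)\big)\,J_u(x,y)\,dy,\qquad \rho=R(u),
\end{equation}
where
\begin{equation}\label{J}
\begin{aligned}
J_u(x,y)&=c_0\,\Gamma(1+\gamma)\,\frac{\sigma(u(x))\,\sigma(u(y))}{\bar\sigma_u(x,y)^{1+\gamma}\,|x-y|^{N+\gamma}},\\
\bar\sigma_u(x,y)&=\int_0^1\sigma\big(u(x+s(y-x))\big)\,ds .
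\end{aligned}
\end{equation}
For the operator \eqref{pauli}, $\gamma=\alpha$ and $c_0=\kappa_0$. Weak solutions are defined in Section~\ref{sec:2}.

\begin{theorem}\label{thm:0}
Assume \eqref{tail} and \eqref{pauli}. Let $f_0\in L^1(\RR^{2N})$ satisfy $0\le f_0\le1$, and set $\rho_0=\int f_0\,dv$.

There is a unique non-negative $\rho\in C([0,\infty);L^1(\RR^N))$ with $\rho(0)=\rho_0$ which is a bounded weak solution of \eqref{lim} on $(\tau,\infty)$ for every $\tau>0$. It is H\"older continuous for $t>0$, and $\|\rho(t)\|_{L^\infty}\le C\,t^{-N/\alpha}\|\rho_0\|_{L^1}$.

Let $f^\eps$ be the solution of \eqref{kin} with $\theta=\eps^\alpha$, and let $\rho^\eps=\int f^\eps dv$. Then, for all $0<\tau<T$,
\[
\sup_{0\le t\le T}\|\rho^\eps(t)-\rho(t)\|_{L^1(\RR^N)}+\sup_{\tau\le t\le T}\|f^\eps(t)-\MM_{u(t)}\|_{L^1(\RR^{2N})}\longrightarrow0 .
\]
\end{theorem}

The data are not required to be small, smooth or close to equilibrium. Vacuum ($f_0=0$) and saturation ($f_0=1$) are both allowed.

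One might have expected a fractional porous medium equation $\pa_t\rho+(-\Delta)^{\alpha/2}\Psi(\rho)=0$, as studied in \cite{PQRV}. This is not what happens. For that equation, two disjoint clouds of particles contribute additively to $\pa_t\rho$ at an empty point $x$. In \eqref{lim}, a cloud lying between $x$ and a second cloud lowers $\bar\sigma_u$, because it fills the states into which fast particles could scatter. It therefore increases the number of particles that reach $x$ from the second cloud. For the same reason \eqref{lim} lies outside the framework of \cite{KKK}, where the kernel depends on the solution at $x$ and $y$ only, and its uniqueness theory has to be built here.

Fractional limits of linear kinetic equations were found in \cite{MMM} and, by probabilistic means, in \cite{JKO}. The theory now covers degenerate collision frequencies \cite{BMP}, force fields and general cross-sections \cite{AM,De}, boundaries \cite{CMP}, convergence rates \cite{BM} and several conservation laws \cite{BKM}. The closest work is that of Mellet \cite{Me}. He treated a linear operator with a \emph{prescribed} collision frequency $\nu_0(x)$ of class $C^1$, and obtained the kernel \eqref{J} with $\nu_0(x)$ in place of $\sigma(u(x))$. The form of the kernel is thus due to him. In our problem the opacity is part of the unknown and has no a priori regularity, so his test function argument does not apply directly.

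For nonlinear operators, limits leading to \emph{local} diffusion equations have a long history. We mention radiative transfer \cite{BGPS}, Fermi--Dirac statistics \cite{GP}, relaxation operators \cite{DMOS,EMY} and Fokker--Planck operators \cite{BDM}. We know of no earlier derivation of a nonlinear fractional diffusion operator from a nonlinear collision operator.

Our proof separates short free flights from long ones, as is customary for stable limit theorems. The short flights are controlled by the entropy dissipation and disappear in the limit. The long flights solve a stationary transport equation in the medium created by the other particles. To pass to the limit in that equation we need strong compactness. We obtain it by comparing two opposite flights that end at the same point. The stationary transport equation is then used a second time, to prove uniqueness for \eqref{lim}.

Section~\ref{sec:2} explains the simplest case and studies the limit operator. In Section~\ref{sec:3} we state the results for general collision operators. The main one, Theorem~\ref{thm:1}, is proved in Sections~\ref{sec:4} and~\ref{sec:5}. Section~\ref{sec:6} treats arbitrary integrable data and proves Theorem~\ref{thm:0}. Section~\ref{sec:7} deals with the critical case, and the examples are checked in the appendix.

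\section{The simplest scenario and the limit operator}\label{sec:2}

We begin with a formal computation, which is not used in the proofs. Take the operator \eqref{pauli} and suppose that most particles are distributed according to $\MM_{u(t,x)}$. For velocities $v=z/\eps$ we have $1-f\approx1$, so $h=f/F$ approximately solves
\begin{equation}\label{stat}
z\cdot\na_xh=\sigma(u)\,(u-h).
\end{equation}
The right-hand side is the net rate at which such fast particles are created at the expense of the others. It has to be summed with the weight $\eps^{-\alpha}F(v)\,dv\approx\kappa_0|z|^{-N-\alpha}dz$. The lemma below shows that this sum produces the operator in \eqref{lim}.

Let $I$ be a compact interval and fix $u_\infty\in I$. Let $\sigma:I\to(0,\infty)$ be Lipschitz and let $R\in C^{1,1}(I)$ satisfy $R'>0$. For $\gamma\in(0,2)$ and $c_0>0$, put
\[
\Lambda(dz)=\frac{c_0\,dz}{|z|^{N+\gamma}},\qquad [\vphi]^2=\iint\frac{|\vphi(x)-\vphi(y)|^2}{|x-y|^{N+\gamma}}\,dx\,dy,
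\]
\[
\EE_u(\vphi)=\frac12\iint\big(u(x)-u(y)\big)\big(\vphi(x)-\vphi(y)\big)J_u(x,y)\,dx\,dy .
\]
Note that $J_u$ is symmetric and comparable to $|x-y|^{-N-\gamma}$.

\begin{definition}\label{def}
A \emph{weak solution} of \eqref{lim} with initial density $\rho_0$ is a function $u:(0,\infty)\times\RR^N\to I$ such that $u-u_\infty\in L^2(0,T;H^{\gamma/2})$ for all $T$ and, for all $\vphi\in C_c^\infty([0,\infty)\times\RR^N)$,
\[
\iint R(u)\,\pa_t\vphi\,dx\,dt+\int\rho_0\,\vphi(0)\,dx=\int_0^\infty\EE_{u(t)}(\vphi(t))\,dt .
\]
\end{definition}

We also call $\rho=R(u)$ a weak solution. In Theorem~\ref{thm:0}, $u_\infty=0$ and $I$ is any interval $[0,u_+]$.

\begin{lemma}\label{lem:op}
Let $u:\RR^N\to I$ be measurable. For $z\ne0$, equation \eqref{stat} has a unique bounded solution $h_z$. It takes values in $I$, and
\begin{equation}\label{uh}
|u(x)-h_z(x)|\le C\int_0^\infty e^{-cs}|u(x)-u(x-sz)|\,ds .
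\end{equation}
Set $q_z=\sigma(u)(u-h_z)$. If $u-u_\infty$ and $\vphi$ belong to $H^{\gamma/2}$, then
\begin{equation}\label{uh2}
\int\|u-h_z\|_{L^2}^2\,\Lambda(dz)\le C[u]^2,
\end{equation}
and the quantity $\EE_u^\delta(\vphi):=\int_{|z|>\delta}\int q_z\vphi\,dx\,\Lambda(dz)$ satisfies
\begin{equation}\label{Edelta}
|\EE^\delta_u(\vphi)|\le C[u][\vphi],\qquad \lim_{\delta\to0}\EE^\delta_u(\vphi)=\EE_u(\vphi).
\end{equation}
\end{lemma}

\begin{proof}
On almost every line parallel to $z$, \eqref{stat} is a linear ordinary differential equation. Its only bounded solution is
\[
h_z(x)=\int_0^\infty u(x-sz)\;\sigma(u(x-sz))\,e^{-s\bar\sigma_u(x,x-sz)}\,ds .
\]
The weight multiplying $u(x-sz)$ is a probability density in $s$. Hence $h_z\in I$ and \eqref{uh} holds. Since $\int\|u-u(\cdot-sz)\|^2_{L^2}\Lambda(dz)=c_0s^\gamma[u]^2$, Minkowski's inequality gives \eqref{uh2}.

The substitution $y=x-sz$ turns $\Lambda(dz)$ into $c_0s^\gamma|x-y|^{-N-\gamma}dy$. Therefore
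\[
\int_{|z|>\delta}q_z(x)\,\Lambda(dz)=\int\big(u(x)-u(y)\big)J^\delta(x,y)\,dy,
\]
with
\[
J^\delta(x,y)=c_0\frac{\sigma(u(x))\sigma(u(y))}{|x-y|^{N+\gamma}}\int_0^{|x-y|/\delta}s^\gamma e^{-s\bar\sigma_u(x,y)}\,ds .
\]
The kernel $J^\delta$ is symmetric, its integral in $y$ is bounded, and it increases to $J_u$ as $\delta\to0$. We get \eqref{Edelta} by symmetrization and dominated convergence.
\end{proof}

\section{Diffusion limit results for general nonlinear operators}\label{sec:3}

We now let $f$ depend on a variable $\xi$ in a $\sigma$-finite measure space $(V,d\xi)$, equipped with a measure-preserving involution $\xi\mapsto-\xi$. The velocity in \eqref{kin} is an odd function $v(\xi)\in\RR^N$. The basic case is $V=\RR^N$ with $v(\xi)=\xi$.

We fix positive even functions $F$ (a reference distribution) and $\nu$ (a reference collision frequency) with $\int F\,d\xi=1$ and $\int\nu F\,d\xi<\infty$. We write
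\[
dm=\nu F\,d\xi,\qquad \lambda=v/\nu ,
\]
so that $\lambda$ is the typical free flight of a particle in state $\xi$. The norm of $L^2(m)$ is $\|\cdot\|_m$, and $\langle w\rangle=m(V)^{-1}\int w\,dm$. The letters $c,C$ denote positive constants.

\medskip\noindent{\bf Assumption (A1)} {\it The equilibria are $\MM_u=F\,\Phi(u,\cdot)$, with $u$ in a compact interval $I$. The function $\Phi$ is bounded, even in $\xi$ and twice differentiable in $u$, with $c\le\pa_u\Phi\le C$ and $|\pa_u^2\Phi|\le C$.}

\medskip
We set $R(u)=\int\MM_u\,d\xi$. A distribution is \emph{admissible} if $f=F\,\Phi(w(\xi),\xi)$ for some measurable $w:V\to I$. This means that $f$ lies between two equilibria. We usually omit the second argument of $\Phi$.

\medskip\noindent{\bf Assumption (A2)} {\it For admissible $f$,
\[
Q(f)=\nu F\,a[w]\,\big(\Phi(U[w])-\Phi(w)\big),
\]
where $a[w]$ and $U[w]$ are functions of $\xi$ with $c\le a[w]\le C$ and $U[w]\in I$. We have $U[u]=u$ for constants $u$, and
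\[
\sup_\xi|a[w]-a[\tilde w]|+\sup_\xi|U[w]-U[\tilde w]|\le C\|w-\tilde w\|_m .
\]}

\noindent{\bf Assumption (A3)} {\it Mass is conserved and entropy is dissipated:
\[
\int Q(f)\,d\xi=0,\qquad\int Q(f)\,w\,d\xi\le-c\,\|w-\langle w\rangle\|_m^2 .
\]}

The next assumptions concern long flights. Let $\theta(\eps)\to0$, and let $\Lambda_\eps$ be the image of the measure $m/\theta(\eps)$ under $\xi\mapsto\eps\lambda(\xi)$.

\medskip\noindent{\bf Assumption (B1)} {\it There are $\gamma\in(0,2)$ and $c_0>0$ such that, for every $\delta>0$, $\Lambda_\eps\to\Lambda$ against bounded continuous functions on $\{|z|>\delta\}$, and
\[
\limsup_{\eps\to0}\int_{|z|\le\delta}|z|^2\,d\Lambda_\eps\le C\delta^{2-\gamma}.
\]}

\noindent{\bf Assumption (B2)} {\it For each $u\in I$, $\Phi(u,\xi)\to u$ and $a[u](\xi)\to\sigma(u)$ as $|\lambda(\xi)|\to\infty$.}

\medskip
By (A1) and (A2), these two limits are uniform in $u$, and $\sigma$ is positive and Lipschitz. In the critical case we replace (B1) by the following.

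\medskip\noindent{\bf Assumption (B1$'$)} {\it We have $\int|\lambda|\,dm<\infty$, $\eps^2/\theta\to0$, $\Lambda_\eps(|z|>\delta)\to0$ for every $\delta>0$, and $\int_{|z|\le1}z\otimes z\,d\Lambda_\eps\to c_0\,\mathrm{Id}$ with $c_0>0$.}

\medskip
One further condition is used only for uniqueness:
\begin{equation}\label{M}
\mbox{for each } s\in I,\quad u\mapsto\sigma(u)(u-s)\ \mbox{ is non-decreasing on } I .
\end{equation}

\begin{rkex}\label{ex}
Points (i) and (ii) are proved in the appendix.

\smallskip\noindent(i) \emph{Heavy tails.} Let $V=\RR^N$ and $v(\xi)=\xi$. Assume that $F(v)\sim\kappa_0\ell(|v|)|v|^{-N-\alpha}$ and $\nu(v)\sim\nu_0|v|^\beta$ at infinity, where $\alpha>0$, $\ell$ is slowly varying and $\nu$ is locally bounded from below. If $\beta<\min(\alpha,2-\alpha)$, which is the range of \cite{MMM}, then (B1) holds with
\[
\gamma=\frac{\alpha-\beta}{1-\beta},\qquad\theta=\eps^\gamma\ell\big(\eps^{-\frac1{1-\beta}}\big),\qquad c_0=\frac{\kappa_0\nu_0^{1-\gamma}}{1-\beta}.
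\]
If $\alpha>1$, $\beta=2-\alpha$ and $\int|\lambda|^2dm=\infty$, then (B1$'$) holds with $c_0=1$ and $\theta=N^{-1}\eps^2\int_{|\lambda|\le1/\eps}|\lambda|^2dm$.

\smallskip\noindent(ii) \emph{Quantum statistics.} Let $F$ be bounded, let $b(\xi,\xi')\ge0$ be symmetric with $\nu=\int bF'd\xi'$, and let
\begin{equation}\label{quantum}
Q(f)=\int b\,\big[Ff'(1-\varsigma f)-F'f(1-\varsigma f')\big]\,d\xi' .
\end{equation}
Here $\varsigma=1$ for fermions, $\varsigma=-1$ for bosons and $\varsigma=0$ in the linear case. Assume that, for all $w\in L^2(m)$,
\begin{equation}\label{b1}
\|w-\langle w\rangle\|_m^2\le C\iint bFF'(w-w')^2,\qquad\sup_\xi\int\frac{b^2F'}{\nu^2\nu'}\,d\xi'<\infty ,
\end{equation}
and that
\begin{equation}\label{b2}
F(\xi)\to F_\infty\quad\mbox{and}\quad\frac{b(\xi,\cdot)}{\nu(\xi)}\to b_\infty\ \mbox{ in }L^1(F\,d\xi)\qquad\mbox{as }|\lambda(\xi)|\to\infty .
\end{equation}
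Put $W=\varsigma(F-F_\infty)$, and let $I\subset[0,\infty)$ be a compact interval on which $1+uW\ge c$. Then (A1)--(A3), (B2) and \eqref{M} hold, with
\[
\Phi(u,\xi)=\frac{u}{1+uW(\xi)},\qquad\sigma(u)=\int\frac{b_\infty F}{1+uW}\,d\xi .
\]
Condition \eqref{b1} follows from Assumption (B3) of \cite{MMM}. Conditions \eqref{b1} and \eqref{b2} on $b$ hold for all product kernels $b=\nu\nu'/m(V)$. In the setting of (i) they also hold for $b=(1+|v-v'|^2)^{\beta/2}$ with $-\alpha/3<\beta<\alpha$.

\smallskip\noindent(iii) \emph{Relaxation operators.} Take any family as in (A1) with $\Phi(u,\xi)\to u$ as $|\lambda|\to\infty$. Let $\nu=1$ and
\[
Q(f)=\omega(\rho)\big(\MM_{R^{-1}(\rho)}-f\big),\qquad\rho=\int f\,d\xi,
\]
with $\omega$ positive and Lipschitz on $R(I)$. Here $U=R^{-1}(\rho)$ and $a=\omega(\rho)$. Since $\int Q(f)w=-\omega\int(f-\MM_U)(w-U)$, the assumptions (A2), (A3) and (B2) hold, with $\sigma=\omega\circ R$. This includes heavy-tailed versions of the models in \cite{EMY}, for which \eqref{M} may fail. When $\omega$ is constant, \eqref{lim} is of fractional porous medium type.

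\smallskip\noindent(iv) \emph{Degenerate collision frequency.} Let $V$ be the unit ball, $v=\xi/|\xi|$ and $\nu=|\xi|^p$ with $p>N$, and let $F$ be bounded and continuous. Rescaling $\xi$ gives (B1) with $\gamma=1+N/p$ and $\theta=\eps^\gamma$. Point (ii) applies with the product kernel and $F_\infty=F(0)$.
\end{rkex}

In Theorems~\ref{thm:1} and~\ref{thm:3}, the initial datum is
\begin{equation}\label{data}
f_0=F\,\Phi(w_0),\qquad w_0:\RR^N\times V\to I,\qquad\iint|w_0-u_\infty|^2F\,d\xi\,dx<\infty ,
\end{equation}
and $f^\eps$ is the solution of \eqref{kin} given by Lemma~\ref{lem:ap}.

\begin{theorem}[Nonlinear fractional diffusion limit]\label{thm:1}
Assume (A1)--(A3), (B1), (B2) and \eqref{data}.

\noindent(i) Every sequence $\eps\to0$ has a subsequence along which
\[
f^\eps\longrightarrow\MM_u\quad\mbox{strongly in }L^1_\loc\big([0,\infty)\times\RR^N;L^1(V)\big),
\]
where $u$ is a weak solution of \eqref{lim}--\eqref{J} with initial density $\rho_0=\int f_0\,d\xi$. Every weak solution is H\"older continuous for $t>0$.

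\noindent(ii) If \eqref{M} holds, or if $\rho_0$ is uniformly continuous, then the weak solution is unique and the whole family $f^\eps$ converges. Under \eqref{M}, any two weak solutions satisfy
\begin{equation}\label{contr}
\|\rho_1(t)-\rho_2(t)\|_{L^1}\le\|\rho_1(0)-\rho_2(0)\|_{L^1}.
\end{equation}
\end{theorem}

For quantum statistics the admissibility of the data can be removed. In the next statement, $u_*=\infty$ if $\varsigma\ge0$ and $u_*=1/\|F\|_\infty$ if $\varsigma=-1$. We set
\[
X=\Big\{f\in L^1(\RR^{2N}):\ 0\le f\le\sup_{u<u_*}\MM_u\Big\}.
\]
For fermions, this is exactly the constraint $0\le f\le1$. For bosons, it says that $f$ lies below the critical Bose--Einstein distribution. We write $\MM[\rho]$ for the equilibrium of density $\rho$.

\begin{theorem}[Fermions and bosons with integrable data]\label{thm:2}
Let $Q$ be as in \ref{ex}(ii), in the setting of \ref{ex}(i) with $\beta<\min(\alpha,2-\alpha)$, and take $u_\infty=0$. The flows of \eqref{kin} and \eqref{lim} are $L^1$ contractions, and extend by continuity to data in $X$ and to their densities. For every $f_0\in X$ and $0<\tau<T$,
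\[
\sup_{0\le t\le T}\|\rho^\eps(t)-\rho(t)\|_{L^1}+\sup_{\tau\le t\le T}\|f^\eps(t)-\MM[\rho(t)]\|_{L^1}\longrightarrow0 .
\]
\end{theorem}

\begin{theorem}[Nonlinear diffusion limit with anomalous time scale]\label{thm:3}
Assume (A1)--(A3), (B1\/$'$), (B2) and \eqref{data}. Then $f^\eps\to\MM_u$ in the sense of Theorem~\ref{thm:1}, where $u$ is the unique solution of
\begin{equation}\label{local}
\pa_tR(u)=c_0\,\na_x\cdot\Big(\frac{\na_xu}{\sigma(u)}\Big),\qquad R(u(0))=\rho_0,
\end{equation}
with values in $I$ and $u-u_\infty\in L^2(0,T;H^1)$ for all $T$.
\end{theorem}

\begin{remark}
(i) For $\varsigma=0$ we have $\sigma=1$, and \eqref{lim} is the fractional heat equation of \cite{MMM}.

\noindent(ii) The theorems give no rate of convergence. If \eqref{M} fails and $\rho_0$ is not uniformly continuous, we prove convergence only along subsequences.
\end{remark}

\section{Proof of Theorem \ref{thm:1}: convergence}\label{sec:4}

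With $h=f^\eps/F=\Phi(w)$, equation \eqref{kin} reads
\begin{equation}\label{heq}
\frac\theta\nu\,\pa_th+\eps\lambda\cdot\na_xh=q,\qquad q:=a[w]\big(\Phi(U[w])-h\big).
\end{equation}
We put $u^\eps=\langle w\rangle$. The space $L^2_\loc$ refers to $[0,\infty)\times\RR^N$. Sections~\ref{ss:ap}--\ref{ss:cpt} are also valid under (B1$'$), with $\gamma=2$.

\subsection{A priori estimates}\label{ss:ap}

Define the entropy
\[
H(f)=\iint F\,e(w,\xi)\,d\xi\,dx,\qquad e(w,\xi)=\int_{u_\infty}^w(s-u_\infty)\,\pa_u\Phi(s,\xi)\,ds .
\]
By (A1), $e$ is comparable to $|w-u_\infty|^2$.

\begin{lemma}\label{lem:ap}
For each $\eps$, \eqref{kin} has a unique admissible solution such that $w-u_\infty\in L^2((0,T)\times\RR^N;L^2(m))$ for all $T$. The entropy $H(f^\eps(t))$ is non-increasing, and $d:=|w-u^\eps|+|q|$ satisfies
\begin{equation}\label{diss}
\int_0^\infty\!\!\iint d^2\,dm\,dx\,dt\le C\,\theta .
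\end{equation}
\end{lemma}

\begin{proof}
Given $w$ with values in $I$, let $\tilde h$ solve the linear equation obtained by freezing $a[w]$ and $U[w]$ in \eqref{heq}. Along each characteristic, $\tilde h$ is a convex combination of its initial value and of values of $\Phi(U[w])$. Hence $\tilde h=\Phi(\tilde w)$ with $\tilde w\in I$.

If $\frac\theta\nu\pa_tg+\eps\lambda\cdot\na g+ag=S$ with $a\ge c$, Duhamel's formula gives, for each $\xi$,
\begin{align*}
\|g\|_{L^2((0,T)\times\RR^N)}&\le C_\eps\nu^{-1/2}\|g(0)\|_{L^2}+C_\eps\min(1,\nu T)\|S\|_{L^2((0,T)\times\RR^N)},\\
\sup_{t\le T}\|g(t)\|_{L^2}&\le\|g(0)\|_{L^2}+C_\eps\nu^{1/2}\|S\|_{L^2((0,T)\times\RR^N)}.
\end{align*}
We apply this to $g=\tilde h-\Phi(u_\infty)$, for which $|S|\le C\|w-u_\infty\|_m$. We also apply it to a difference $g=\tilde h_1-\tilde h_2$, for which $|S|\le C\|w_1-w_2\|_m$. Since $\|\min(1,\nu T)\|_m\to0$ as $T\to0$, the map $w\mapsto\tilde w$ is a contraction in $u_\infty+L^2((0,T)\times\RR^N;L^2(m))$ for some $T$ independent of the datum. The second inequality shows that \eqref{data} still holds at time $T$, so the solution is global.

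By (A2), $|q|\le C|w-u^\eps|+C\|w-u^\eps\|_m$. In particular $(w-u_\infty)q$ is integrable for $dm\,dx\,dt$ on bounded time intervals. Multiplying \eqref{heq} by $w-u_\infty$ and using (A3), we get
\[
\theta\,\frac d{dt}H(f^\eps)=\iint Q(f^\eps)\,w\,d\xi\,dx\le-c\int\|w-u^\eps\|_m^2\,dx .
\]
This proves the lemma.
\end{proof}

We note two consequences. First, $u^\eps-u_\infty$ is bounded in $L^2((0,T)\times\RR^N)$. To see this, integrate $|u^\eps-u_\infty|^2\le2d^2+2|w-u_\infty|^2$ against $F$ over a set of positive measure where $\nu$ is bounded from below. Second, for every $\eta>0$,
\[
\int|w-u^\eps|F\,d\xi\le C\int_{\nu<\eta}F\,d\xi+\frac1\eta\int d\,dm .
\]
Therefore
\begin{equation}\label{loceq}
\int|f^\eps-\MM_{u^\eps}|\,d\xi\to0\quad\mbox{and}\quad\rho^\eps-R(u^\eps)\to0\qquad\mbox{in }L^2_\loc .
\end{equation}

\subsection{A reformulation of the conservation of mass}

For $\delta\in(0,1]$, let $V_\delta=\{\eps|\lambda|\le\delta\}$ be the set of short flights. We integrate \eqref{kin} over $V_\delta$ and use $\int_VQ\,d\xi=0$. This gives
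\begin{equation}\label{split}
\pa_t\rho^\eps_\delta+\na_x\cdot j^\eps_\delta+\frac1\theta\int_{V\setminus V_\delta}q\,dm=0,
\end{equation}
where
\[
\rho_\delta^\eps=\int_{V_\delta}f^\eps d\xi,\qquad j_\delta^\eps=\frac1\theta\int_{V_\delta}\eps\lambda\,\big(h-\Phi(u^\eps)\big)\,dm .
\]
We could subtract $\Phi(u^\eps)$ because it is even in $\xi$, while $\lambda$ is odd. For fixed $\delta$ we have
\begin{equation}\label{short}
\begin{gathered}
\|\rho^\eps-\rho^\eps_\delta\|_{L^\infty}\le C\int_{V\setminus V_\delta}F\,d\xi\to0,\\
\|j^\eps_\delta\|^2_{L^2(\RR_+\times\RR^N)}\le C\int_{|z|\le\delta}|z|^2d\Lambda_\eps .
\end{gathered}
\end{equation}
The second bound follows from \eqref{diss} and the Cauchy--Schwarz inequality. The last term of \eqref{split} is bounded pointwise by $C\Lambda_\eps(|z|>\delta)$.

\subsection{Strong compactness}\label{ss:cpt}

\begin{lemma}\label{lem:cpt}
Along a subsequence, $u^\eps\to u$ in $L^2_\loc$, where $u-u_\infty\in L^2(0,T;H^{\gamma/2})$ for all $T$. Moreover, for $\vphi\in C_c^\infty(\RR^N)$, $\int\rho^\eps\vphi\,dx\to\int R(u)\vphi\,dx$ locally uniformly in $t\ge0$.
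\end{lemma}

\begin{proof}
In this proof $\|\cdot\|$ is the norm of $L^2(\RR_+\times\RR^N)$. Fix $\xi$ and $s\in(0,1)$, and put $z=\eps\lambda(\xi)$ and $\tau=\theta/\nu(\xi)$. Integrating \eqref{heq} along a characteristic, we have
\[
h(t+s\tau,x,\xi)-h(t,x-sz,\xi)=\int_0^sq\big(t+s'\tau,x-(s-s')z,\xi\big)\,ds' .
\]
Since $|h-\Phi(u^\eps)|\le Cd$ and $\pa_u\Phi\ge c$, it follows that
\[
\|u^\eps(\cdot+s\tau,\cdot)-u^\eps(\cdot,\cdot-sz)\|\le C\|d(\xi)\| .
\]
Replacing $\xi$ by $-\xi$ reverses $z$ and leaves $\tau$ unchanged. The triangle inequality then eliminates the shift in time:
\[
\|u^\eps(\cdot,\cdot+sz)-u^\eps(\cdot,\cdot-sz)\|\le C\big(\|d(\xi)\|+\|d(-\xi)\|\big).
\]
Let $\widehat u^\eps$ be the Fourier transform in $x$ of $u^\eps-u_\infty$. We square the last inequality, apply Plancherel's theorem, and integrate against $ds\,dm/\theta$. Using $\int_0^1\sin^2(sy)\,ds\ge c\min(1,y^2)$ and \eqref{diss}, we obtain
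\begin{equation}\label{symbol}
\int_0^\infty\!\!\int\psi_\eps(k)\,|\widehat u^\eps(t,k)|^2\,dk\,dt\le C,\qquad\psi_\eps(k):=\int\min\big(1,(k\cdot z)^2\big)\,d\Lambda_\eps .
\end{equation}
By (B1) or (B1$'$), $\psi_\eps(k)\to c|k|^\gamma$ locally uniformly. Also, $\psi_\eps$ is non-decreasing along rays. Hence
\[
\limsup_{\eps\to0}\int_0^\infty\!\!\int_{|k|\ge L}|\widehat u^\eps|^2\,dk\,dt\le CL^{-\gamma}.
\]
Thus the small translations in $x$ of $u^\eps$, and so those of $R(u^\eps)$, are asymptotically small in $L^2((0,T)\times\RR^N)$. If $\zeta_r$ is a mollifier in $x$, then \eqref{loceq} and \eqref{short} give
\[
\lim_{r\to0}\limsup_{\eps\to0}\|\rho_1^\eps-\zeta_r*\rho_1^\eps\|_{L^2(\mathcal K)}=0
\]
for every compact $\mathcal K\subset[0,\infty)\times\RR^N$.

On the other hand, \eqref{split} with $\delta=1$ shows that $t\mapsto\int\rho^\eps_1\vphi\,dx$ is bounded in $C^{1/2}_\loc$. For fixed $r$, the family $\zeta_r*\rho^\eps_1$ is therefore relatively compact for locally uniform convergence. So a subsequence of $\rho^\eps$ converges in both senses stated in the lemma. By \eqref{loceq}, $u^\eps$ converges in $L^2_\loc$. Finally, $u^\eps-u_\infty$ converges weakly in $L^2((0,T)\times\RR^N)$, and lower semicontinuity in \eqref{symbol} gives the $H^{\gamma/2}$ bound.
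\end{proof}

From now on $\eps$ runs along this subsequence. By \eqref{loceq}, $f^\eps\to\MM_u$ in the sense of Theorem~\ref{thm:1}. By \eqref{diss}, $\|w-u\|_m\to0$ in $L^2_\loc$. Hence, by (A2) and (B2),
\begin{equation}\label{coef}
|a[w](\xi)-\sigma(u)|+|\Phi(U[w](\xi),\xi)-u|\le C\|w-u\|_m+\varpi(|\lambda(\xi)|),
\end{equation}
where $\varpi$ is a bounded function that tends to $0$ at infinity.

\subsection{Passing to the limit in the long flights}

\begin{lemma}\label{lem:long}
For $\delta\in(0,1]$ and $\vphi\in C_c^\infty([0,\infty)\times\RR^N)$,
\[
\frac1\theta\int_{V\setminus V_\delta}\iint q\,\vphi\,dx\,dt\,dm\longrightarrow\int_0^\infty\EE^\delta_{u(t)}(\vphi(t))\,dt .
\]
\end{lemma}

\begin{proof}
Let $h_z$ and $q_z$ be associated with $u(t)$ by Lemma~\ref{lem:op}. The functions
\[
G_\eps(\xi)=\iint q(t,x,\xi)\,\vphi\,dx\,dt,\qquad G(z)=\iint q_z\,\vphi\,dx\,dt
\]
are uniformly bounded.

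Consider any $\xi_\eps$ with $\eps\lambda(\xi_\eps)\to z\neq0$ and $\theta/\nu(\xi_\eps)\to0$. By \eqref{coef}, the coefficients of \eqref{heq} at $\xi=\xi_\eps$ converge boundedly and strongly in $L^2_\loc$ to $\sigma(u)$ and $u$. Hence every weak-$*$ limit of $h(\cdot,\cdot,\xi_\eps)$ is a bounded solution of \eqref{stat}, and so equals $h_z$. It follows that $q(\cdot,\cdot,\xi_\eps)\to q_z$ weakly-$*$, and $G_\eps(\xi_\eps)\to G(z)$. The same argument, applied to \eqref{stat} itself, shows that $G$ is continuous on $\RR^N\setminus\{0\}$.

Set $\tau_\eps=\big(\int_{V\setminus V_\delta}F\,d\xi\big)^{1/2}$, which tends to $0$. Arguing by contradiction, we deduce that for every $L$,
\[
\sup\big\{|G_\eps(\xi)-G(\eps\lambda(\xi))|:\ \delta<\eps|\lambda(\xi)|\le L,\ \theta/\nu(\xi)\le\tau_\eps\big\}\longrightarrow0 .
\]
The remaining long flights are negligible. Indeed,
\[
\frac1\theta\,m\big(\{\theta/\nu>\tau_\eps\}\setminus V_\delta\big)\le\frac1{\tau_\eps}\int_{V\setminus V_\delta}F\,d\xi=\tau_\eps,
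\]
and $\Lambda_\eps(|z|>L)\to CL^{-\gamma}$. The expression in the lemma thus differs by $o(1)$ from $\int_{|z|>\delta}G\,d\Lambda_\eps$. By (B1), this converges to $\int_{|z|>\delta}G\,d\Lambda$, which is the stated limit.
\end{proof}

\subsection{Conclusion}

We test \eqref{split} with $\vphi$ and let $\eps\to0$. By \eqref{short}, (B1) and Lemma~\ref{lem:long},
\[
\Big|\iint R(u)\pa_t\vphi\,dx\,dt+\int\rho_0\vphi(0)\,dx-\int_0^\infty\EE^\delta_u(\vphi)\,dt\Big|\le C\delta^{1-\gamma/2}\|\na\vphi\|_{L^2}.
\]
Letting $\delta\to0$ and using \eqref{Edelta}, we conclude that $u$ is a weak solution.

\section{Proof of Theorem \ref{thm:1}: regularity and uniqueness}\label{sec:5}

For any weak solution, $\rho-R(u_\infty)\in L^2(0,T;H^{\gamma/2})$ and $\pa_t\rho\in L^2(0,T;H^{-\gamma/2})$. Hence $\rho-R(u_\infty)\in C([0,T];L^2)$. Lipschitz functions of solutions that vanish at $u_\infty$ are admissible test functions, and the usual chain rule in time holds.

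\subsection{Continuity of weak solutions}

The density solves the linear equation
\begin{equation}\label{linear}
\pa_t\rho(x)=\mathrm{P.V.}\!\int(\rho(y)-\rho(x))\,k(t,x,y)\,dy,\qquad k=\frac{u(x)-u(y)}{\rho(x)-\rho(y)}\,J_u(x,y),
\end{equation}
where the quotient is read as $1/R'(u(x))$ if $u(x)=u(y)$. We use the following result of De Giorgi type; see \cite[Theorem~1.1]{Li} with $p=2$, and the earlier work \cite{CCV}.

\medskip\noindent{\it Let $k$ be measurable, symmetric in $(x,y)$ and comparable to $|x-y|^{-N-\gamma}$. Then every bounded weak solution of \eqref{linear} on $(0,\infty)\times\RR^N$ is locally H\"older continuous, and
\begin{equation}\label{holder}
|\rho(t,x)-\rho(t,y)|\le C\|\rho\|_{L^\infty}\big(|x-y|/t^{1/\gamma}\big)^{\vartheta},
\end{equation}
where $C$ and $\vartheta>0$ depend only on $N$, $\gamma$ and the bounds on $k$.}

\medskip
This completes the proof of Theorem~\ref{thm:1}(i).

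\begin{lemma}\label{lem:cont}
If $\rho_0$ is uniformly continuous, then every weak solution has a modulus of continuity in $x$ which is uniform in $t\ge0$.
\end{lemma}

\begin{proof}
In view of \eqref{holder}, it suffices to prove that $\|\rho(t_0)-\rho_0\|_{L^\infty}\to0$ as $t_0\to0$. Fix $x_0$ and put
\[
L=t_0^{1/\gamma},\qquad g=\rho-\rho_0(x_0),\qquad\chi(x)=\big(1+|x-x_0|^2/L^2\big)^{-(N+\gamma)/4}.
\]
Splitting the integral at $|y-x|=(L+|x-x_0|)/2$, one finds
\[
\int\frac{|\chi(x)-\chi(y)|^2}{|x-y|^{N+\gamma}}\,dy\le CL^{-\gamma}\chi(x)^2 .
\]
We test \eqref{linear} with $g\chi^2$ and use
\[
\big(g(x)-g(y)\big)\big(g\chi^2(x)-g\chi^2(y)\big)\ge-g(x)g(y)\big(\chi(x)-\chi(y)\big)^2 .
\]
This yields $\frac d{dt}\int g^2\chi^2\le CL^{-\gamma}\int g^2\chi^2$. Therefore
\[
L^{-N}\int g(t_0)^2\chi^2\,dx\le CL^{-N}\int g(0)^2\chi^2\,dx .
\]
The right-hand side is $o(1)$ as $t_0\to0$, uniformly in $x_0$. Averaging over the ball $B(x_0,sL)$, $s\in(0,1)$, and using \eqref{holder}, we get $|g(t_0,x_0)|\le Cs^\vartheta+s^{-N/2}o(1)$. We let $t_0\to0$ and then $s\to0$.
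\end{proof}

\subsection{The $L^1$ estimate}

Theorem~\ref{thm:1}(ii) follows from Lemma~\ref{lem:cont} and the next result. The use of a truncated sign to absorb a Lipschitz coefficient is classical for local quasilinear equations \cite{CC}. Here we apply it to \eqref{stat}, for each $z$ separately.

\begin{lemma}\label{lem:L1}
Let $u_1,u_2$ be weak solutions. If \eqref{M} holds, then \eqref{contr} holds. If instead $u_1$ and $u_2$ have a modulus of continuity in $x$ which is uniform in $t$, then \eqref{contr} holds with an additional factor $e^{Ct}$.
\end{lemma}

\begin{proof}
Let $h_i$ and $q_i=z\cdot\na h_i$ be associated with $u_i(t)$ and $z$ by Lemma~\ref{lem:op}. Put
\[
r=R(u_1)-R(u_2),\qquad r_z=R(h_1)-R(h_2),\qquad D=|u_1-h_1|+|u_2-h_2| .
\]
The function $D$ is bounded. By \eqref{uh2}, $D^2$ is integrable for $\Lambda(dz)\,dx\,dt$ on bounded time intervals. For $\eta>0$, define $S$ by $S(0)=0$ and $S'(y)=\max(-1,\min(1,y/\eta))$. Then $S(r)$ is integrable, and \eqref{Edelta} gives
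\begin{equation}\label{kato0}
\Big[\int S(r)\,dx\Big]_0^t=-\lim_{\delta\to0}\int_0^t\!\!\int_{|z|>\delta}\int(q_1-q_2)\,S'(r)\,dx\,\Lambda(dz)\,ds .
\end{equation}
All constants below are independent of $\eta$.

\medskip\noindent{\bf Step 1: An exact derivative.} Extend $R$ to a $C^{1,1}$ function on $\RR$ with $c\le R'\le C$, and let $K=R^{-1}$. Define
\begin{align*}
P(s_1,s_2)&=\int_{s_2}^{s_1}S'\big(R(s)-R(s_2)\big)\,ds,\\
p(s_1,s_2)&=\int_0^{R(s_1)-R(s_2)}S''(y)\Big(R'(s_2)K'\big(R(s_2)+y\big)-1\Big)\,dy .
\end{align*}
Differentiation gives $\pa_1P=S'(R(s_1)-R(s_2))$ and $\pa_2P=-\pa_1P-p$. The large parenthesis in $p$ is $O(|y|)$ and is Lipschitz in $s_2$, while $S''=\eta^{-1}{\bf 1}_{|y|<\eta}$. Consequently
\begin{equation}\label{p}
|p|\le C\eta,\qquad p(s,s)=0,\qquad\mathrm{Lip}(p)\le C .
\end{equation}
We can now write
\[
(q_1-q_2)S'(r)=z\cdot\na P(h_1,h_2)+q_2\,p(u_1,u_2)+Y+Z,
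\]
with
\[
Y=q_2\big(p(h_1,h_2)-p(u_1,u_2)\big),\qquad Z=(q_1-q_2)\big(S'(r)-S'(r_z)\big).
\]
Both $P(h_1,h_2)$ and $z\cdot\na P(h_1,h_2)$ are integrable in $x$, so the first term has zero integral.

The second term contributes $-\int_0^t\EE_{u_2}(p(u_1,u_2))\,ds$ to \eqref{kato0}. By \eqref{p}, the increments of $p(u_1,u_2)$ are bounded by $C\eta$, and also by a constant times the sum of the increments of $u_1$ and $u_2$. So this contribution tends to $0$ with $\eta$, by dominated convergence. The contribution of $Y$ also tends to $0$, since $|Y|\le CD\min(\eta,D)$. Both limits are uniform for bounded $t$.

\medskip\noindent{\bf Step 2: A lower bound for $Z$.} Write $r=\mu(u_1-u_2)$ and $r_z=\mu_z(h_1-h_2)$, where $\mu$ and $\mu_z$ are the corresponding averages of $R'$. Then $|\mu-\mu_z|\le CD$. From the identity
\[
q_1-q_2=\sigma(u_1)\big((u_1-u_2)-(h_1-h_2)\big)+\big(\sigma(u_1)-\sigma(u_2)\big)(u_2-h_2)
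\]
we obtain
\begin{equation}\label{AB}
q_1-q_2=A\,(r-r_z)+B,\qquad A=\frac{\sigma(u_1)}{\mu_z}\ge c_1,\qquad|B|\le C_1|r|D .
\end{equation}
Set $D_0=c_1/(2C_1)$. We claim that
\begin{equation}\label{Z}
Z\ge-C\eta D^2-C\,S(r)\,{\bf 1}_{D>D_0},
\end{equation}
and that the last term can be dropped under \eqref{M}.

Suppose first that $|r|\le2\eta$. We have $S'(r)-S'(r_z)=\kappa\,(r-r_z)$ with $0\le\kappa\le1/\eta$. Completing the square gives $Z\ge-\kappa B^2/(4c_1)\ge-C\eta D^2$.

Suppose next that $r>2\eta$; the case $r<-2\eta$ is symmetric. Then $Z=0$ unless $r_z<\eta$. In that case $0<S'(r)-S'(r_z)\le2$ and $r-r_z\ge r/2$. By \eqref{AB},
\[
q_1-q_2\ge r\,(c_1/2-C_1D).
\]
So $Z\ge0$ if $D\le D_0$, and $Z\ge-Cr\ge-CS(r)$ in any case. This proves \eqref{Z}. If \eqref{M} holds, we use $u_1>u_2$ and $h_1-h_2\le C\eta$ to get
\[
q_1-q_2=\big[\sigma(u_1)(u_1-h_1)-\sigma(u_2)(u_2-h_1)\big]-\sigma(u_2)(h_1-h_2)\ge-C\eta .
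\]
Hence, when $D>D_0$, we have $Z\ge-C\eta\ge-C\eta D^2/D_0^2$. The claim is proved.

\medskip\noindent{\bf Step 3: Conclusion.} Since $|Z|\le CD^2/\eta$, we can let $\delta\to0$ in \eqref{kato0}. As $\eta\to0$, we find
\[
\Big[\int S(r)\,dx\Big]_0^t\le o(1)+C\int_0^t\!\!\int S(r)\,\Lambda\big(\{z:D>D_0\}\big)\,dx\,ds .
\]
The last term is absent under \eqref{M}. If $u_1,u_2$ have a uniform modulus of continuity, \eqref{uh} shows that $D\le D_0$ for $|z|\le\delta_0$, with $\delta_0>0$ independent of $(t,x)$. Then $\Lambda(\{D>D_0\})\le C\delta_0^{-\gamma}$ and Gronwall's lemma applies. In both cases we conclude by monotone convergence, since $S(r)\uparrow|r|$ as $\eta\downarrow0$.
\end{proof}

\section{Proof of Theorems \ref{thm:2} and \ref{thm:0}}\label{sec:6}

In this section $u_\infty=0$, $W=\varsigma F$ and $I=[0,u_+]$ with $u_+<u_*$. An admissible integrable datum satisfies \eqref{data}, because $Fw_0^2\le Cf_0$.

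\subsection{Proof of Theorem \ref{thm:2}}

\noindent{\bf Step 1: Contraction.} Let $f_0$ be admissible and integrable. We first check that $\nu f^\eps\in L^1((0,T)\times\RR^{2N})$. In the iteration of Lemma~\ref{lem:ap}, the source $a\,\Phi(U)$ is at most $C\nu^{-1}\int bF'h'\,dv'$. Duhamel's formula gives, for the norm of $L^1(dm\,dx\,dt)$ on $(0,T)$,
\[
\|\tilde h\|\le C_\eps\|f_0\|_{L^1}+C_\eps\|h\|\,\sup_{v'}\frac1{\nu'}\int bF\min(1,\nu T)\,dv .
\]
By \eqref{b1} and the Cauchy--Schwarz inequality, the supremum is at most $C\|\min(1,\nu T)\|_m$. So for small $T$, independent of $f_0$, the iterates starting from $0$ stay bounded, and Fatou's lemma gives the claim. Thus $Q(f^\eps)$ is integrable and mass is conserved. The argument can then be repeated on successive time intervals.

The next argument is classical for fermions; see \cite{MP}. The bracket $\mathcal B$ in \eqref{quantum} is antisymmetric under $v\leftrightarrow v'$. Its derivative in $f'$ is $F(1-\varsigma f)+\varsigma F'f$, which is non-negative for $f\in X$. So $\mathcal B$ is non-decreasing in $f'$ and non-increasing in $f$. With $g=f_1-f_2$, this gives
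\[
\int\mathrm{sgn}(g)\big(Q(f_1)-Q(f_2)\big)\,dv=\frac12\iint b\,(\mathrm{sgn}\,g-\mathrm{sgn}\,g')(\mathcal B_1-\mathcal B_2)\,dv\,dv'\le0 .
\]
Hence \eqref{kin} is an $L^1$ contraction. So is \eqref{lim}, by \eqref{M} and Lemma~\ref{lem:L1}. Truncating $f_0\in X$ by $\MM_{u_+}$ and mollifying in $x$, we see that the admissible integrable data with
\begin{equation}\label{BV}
\|f_0(\cdot+y,\cdot)-f_0\|_{L^1}\le C|y|
\end{equation}
are dense in $X$. Both flows therefore extend as stated. Since the equilibria are ordered, $\int|\MM[\rho_1]-\MM[\rho_2]|\,dv=|\rho_1-\rho_2|$. It is thus enough to prove the convergence for such data.

\medskip\noindent{\bf Step 2: Convergence of the density.} By contraction, \eqref{BV} holds for $f^\eps(t)$, uniformly in $t$ and $\eps$. Together with Lemma~\ref{lem:cpt}, this gives $\rho^\eps\to\rho$ in $C([0,T];L^1_\loc)$. It also gives $\|u(t,\cdot+y)-u(t)\|_{L^1}\le C\min(1,|y|)$.

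Let $\chi_L=\chi(\cdot/L)$, where $\chi$ is a smooth cut-off equal to $1$ near $0$. Then
\[
|\EE_{u(t)}(\chi_L)|\le C\int\frac{\min(1,|y|)\min(1,|y|/L)}{|y|^{N+\gamma}}\,dy=:\epsilon_L,
\]
and $\epsilon_L\to0$ as $L\to\infty$. The conservation of mass for $f^\eps$ and the weak formulation for $\rho$ imply
\begin{equation}\label{tight}
\limsup_{\eps\to0}\sup_{t\le T}\int\rho^\eps(t)(1-\chi_L)\,dx\le\int\rho_0(1-\chi_L)\,dx+T\epsilon_L .
\end{equation}
Therefore $\rho^\eps\to\rho$ in $C([0,T];L^1)$, and $f^\eps\to\MM_u$ in $L^1((0,T)\times\RR^{2N})$.

\medskip\noindent{\bf Step 3: Uniformity in time.} On admissible functions, $H$ is Lipschitz for the $L^1$ norm. So the non-increasing functions $H(f^\eps(t))$ converge in $L^1_\loc(0,\infty)$ to the continuous function $H(\MM_{u(t)})$. They thus converge uniformly on $[\tau,T]$. By convexity,
\[
c\iint|w-u|^2F\,dv\,dx\le H(f^\eps)-H(\MM_u)-\int u\,(\rho^\eps-\rho)\,dx,
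\]
and the right-hand side tends to $0$ uniformly on $[\tau,T]$. We conclude by the Cauchy--Schwarz inequality on balls in $x$ and by \eqref{tight}. \qed

\subsection{Proof of Theorem \ref{thm:0}}

Here $b=\nu=\varsigma=1$. The operator $Q$ is continuous from $X$ to $L^1$, so the extended flow solves \eqref{kin} in the sense of distributions. By the inequality in Step 1, it is the only solution in $C([0,\infty);L^1)$ with values in $[0,1]$. The convergence is given by Theorem~\ref{thm:2}, and it remains to characterize the limit.

We first prove the $L^\infty$ bound for a weak solution with $\rho_0\in L^1\cap L^\infty$. For $k\ge0$, let $E_k(t)=\int(\rho(t)-k)_+dx$. Testing with $S'((\rho-k)_+)$ and letting $\eta\to0$, we get from Fatou's lemma
\[
E_k(t_2)-E_k(t_1)\le-\int_{t_1}^{t_2}\!\!\iint_{\rho(x)>k\ge\rho(y)}\big(u(x)-u(y)\big)J_u(x,y)\,dy\,dx\,dt .
\]
Fix $x$ with $\rho(x)>k$. Write $y=x+se$ with $|e|=1$, and introduce the optical length $\varrho=\int_0^s\sigma(u(x+s'e))\,ds'$. In these variables,
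\[
J_u(x,y)\,dy=c\,\sigma(u(x))\,\varrho^{-1-\alpha}\,d\varrho\,de .
\]
Let $l(e)$ be the length of the part of the ray on which $\rho>k$. Since $\sigma\le1$, the optical length of this part is at most $l(e)$. Also, $\int l(e)^Nde\le N|\{\rho>k\}|$. By Jensen's inequality,
\[
\int_{\rho(y)\le k}J_u(x,y)\,dy\ge c\,\sigma(u(x))\int l(e)^{-\alpha}de\ge c\,\sigma(u(x))\,|\{\rho>k\}|^{-\alpha/N}.
\]
Since $\rho=u\sigma(u)$ and $\sigma$ is decreasing, $\sigma(u(x))(u(x)-u(y))\ge\rho(x)-k$ whenever $\rho(y)\le k$. So $E_k$ is non-increasing, and
\[
E_k(t_2)-E_k(t_1)\le-c\int_{t_1}^{t_2}|\{\rho>k\}|^{-\alpha/N}E_k\,dt ,
\]
where the integrand is read as $0$ when $E_k=0$.

Put $k_j=k(1-2^{-j})$, $t_j=t(1-2^{-j})$ and $y_j=E_{k_j}(t_j)$. After time $t_j$ we have $|\{\rho>k_{j+1}\}|\le2^{j+1}y_j/k$. Hence
\[
y_{j+1}\le C\,2^{j(1+\alpha/N)}\,t^{-1}k^{-\alpha/N}\,y_j^{1+\alpha/N},\qquad y_0=\|\rho_0\|_{L^1}.
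\]
As in De Giorgi's iteration, $y_j\to0$ if $k\ge Ct^{-N/\alpha}\|\rho_0\|_{L^1}$. This is the stated bound, with $C$ depending only on $N$, $\alpha$ and $\kappa_0$.

The bound passes to the extended flow. For $\tau>0$, the function $\rho(\tau)$ is then bounded and integrable. So $\rho(\tau+\cdot)$ is the weak solution with datum $\rho(\tau)$, which exists by Theorem~\ref{thm:1} and is H\"older continuous for positive times. Uniqueness follows by applying \eqref{contr} from time $\tau$ and letting $\tau\to0$. \qed

\section{Proof of Theorem \ref{thm:3}}\label{sec:7}

Lemma~\ref{lem:cpt} and \eqref{coef} remain valid. We take $\delta=1$ in \eqref{split}. The last term tends to $0$, and along a subsequence $j_1^\eps$ converges weakly in $L^2$ to some $j$. Hence $\pa_tR(u)+\na\cdot j=0$ with initial density $\rho_0$, and we must identify $j$.

Write $z=\eps\lambda$, and let $\mu_\eps$ be the restriction of $m/\theta$ to $V_1$. By (B1$'$), $\int|z|^2d\mu_\eps$ is bounded and, for every $L$,
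\begin{equation}\label{mu}
\sqrt\theta\int|z|\,d\mu_\eps\to0,\qquad\int|z|^4d\mu_\eps\to0,\qquad\int_{|\lambda|\le L}|z|^2d\mu_\eps\to0 .
\end{equation}
We multiply the identity
\[
q+\sigma(u)\big(h-\Phi(u^\eps)\big)=a\big(\Phi(U)-\Phi(u^\eps)\big)+(\sigma(u)-a)\big(h-\Phi(u^\eps)\big)
\]
by $z$ and integrate against $\mu_\eps$. The first term on the right is then bounded in $L^2$ by $C\sqrt\theta\int|z|\,d\mu_\eps$. The second is bounded by
\[
C\Big(\int|z|^2|\sigma(u)-a|^2d\mu_\eps\Big)^{1/2}\Big(\int d^2\,d\mu_\eps\Big)^{1/2},
\]
which tends to $0$ in $L^1_\loc$ by \eqref{coef}, \eqref{mu} and \eqref{diss}. Therefore $\sigma(u)j^\eps_1+\int zq\,d\mu_\eps\to0$ in $L^1_\loc$.

By \eqref{heq},
\[
\int zq\,d\mu_\eps=\pa_t\int_{V_1}zf^\eps\,d\xi+\na\cdot\int z\otimes z\,h\,d\mu_\eps .
\]
The integral under $\pa_t$ tends to $0$ uniformly, by dominated convergence. The last integral tends to $c_0u\,\mathrm{Id}$ in $L^2_\loc$. Indeed, we may replace $h$ by $\Phi(u^\eps)$, using \eqref{diss} and the second limit in \eqref{mu}. We may then replace $\Phi(u^\eps)$ by $u^\eps$, using (B2) and the third limit. Thus $\sigma(u)j=-c_0\na u$, and $u$ solves \eqref{local}.

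Uniqueness follows from Oleinik's classical argument. Let $\Psi'=1/\sigma$, and test the difference of two equations with $\int_t^T(\Psi(u_1)-\Psi(u_2))\,ds$. This gives
\[
\int_0^T\!\!\int\big(R(u_1)-R(u_2)\big)\big(\Psi(u_1)-\Psi(u_2)\big)\,dx\,dt\le0,
\]
so $u_1=u_2$. \qed

\section{Appendix}

\noindent{\bf Proof of \ref{ex}(i).} In both cases $\beta<1$, so $|\lambda|\to\infty$ if and only if $|v|\to\infty$. Put $v=\eps^{-1/(1-\beta)}y$, so that $\eps\lambda\to y/(\nu_0|y|^\beta)$. The density of $m/(\eps^\gamma\ell(\eps^{-1/(1-\beta)}))$ in the variable $y$ tends to $\kappa_0\nu_0|y|^{\beta-\alpha-N}$. By Potter's bounds \cite[Theorem~1.5.6]{BGT}, away from $y=0$ it is dominated by an integrable power of $|y|$.

The image of the limit measure is rotation invariant. It gives the set $\{|z|>r\}$ the mass $|\mathbb S^{N-1}|\kappa_0\nu_0(\nu_0r)^{-\gamma}/(\alpha-\beta)$, so it equals $\Lambda$ with the stated $c_0$. In particular $m(|\lambda|>r)$ varies regularly with index $-\gamma$. Karamata's theorem \cite[\S1.5--1.6]{BGT} then gives
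\[
\frac{r^2\,m(|\lambda|>r)}{\int_{|\lambda|\le r}|\lambda|^2dm}\longrightarrow\frac{2-\gamma}\gamma\qquad\mbox{as }r\to\infty .
\]
For $\gamma<2$, this yields the second half of (B1). For $\gamma=2$, it yields $\Lambda_\eps(|z|>\delta)\to0$. In that case the truncated second moment is slowly varying and diverges, and $F/\nu$ is asymptotically radial. Hence $\eps^2/\theta\to0$ and $\int_{|z|\le1}z\otimes z\,d\Lambda_\eps\to\mathrm{Id}$. Finally, $\int|\lambda|\,dm=\int|v|F\,dv<\infty$ because $\alpha>1$. \qed

\medskip\noindent{\bf Proof of \ref{ex}(ii).} Assumption (A1) is clear. Put $\pi=(1+wW)^{-1}$, which is bounded from above and below. Then $h=w\pi$ and $1-Wh=\pi$. The bracket in \eqref{quantum} equals $FF'\big(h'-h-(W-W')hh'\big)$, so
\[
Q(f)=F\int bF'\,\pi\pi'\,(w'-w)\,d\xi' .
\]
By symmetry, $\int Q\,d\xi=0$ and $\int Qw\,d\xi=-\frac12\iint bFF'\pi\pi'(w-w')^2$. With \eqref{b1}, this is (A3).

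Since $\Phi(U)-\Phi(w)=\pi(U-w)/(1+UW)$, the operator has the form required in (A2), with
\[
U[w]=\frac{\int bF'\pi'w'\,d\xi'}{\int bF'\pi'\,d\xi'},\qquad a[w]=\frac{1+U[w]\,W}{\nu}\int bF'\pi'\,d\xi' .
\]
The Lipschitz bounds follow from $\nu^{-1}\int bF'|g'|\,d\xi'\le C\|g\|_m$, which is a consequence of \eqref{b1}. Assumption (B2) follows from \eqref{b2}, and $\int b_\infty F\,d\xi=1$. Condition \eqref{M} holds because
\[
\frac d{du}\big[\sigma(u)(u-s)\big]=\int b_\infty F\,\frac{1+sW}{(1+uW)^2}\,d\xi>0 .
\]

It remains to check the examples. For product kernels, the conditions on $b$ are immediate. Assumption (B3) of \cite{MMM} consists of the second condition in \eqref{b1} and the bound $\int\nu F'/b\,d\xi'\le C$. As in \cite{MMM}, this bound and the Cauchy--Schwarz inequality give
\[
\nu\,\Big|w-\int w'F'd\xi'\Big|^2\le C\int bF'(w-w')^2d\xi',
\]
which implies the first condition in \eqref{b1}. For $b=(1+|v-v'|^2)^{\beta/2}$, Peetre's inequality bounds both $b/\nu$ and $\nu/b$ by $C(1+|v'|)^{|\beta|}$. Since $-\alpha/3<\beta<\alpha$, this gives (B3), and \eqref{b2} holds with $b_\infty=1$ by dominated convergence. \qed

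\end{document}
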